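\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Interval orders and the species of a torus knot}
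\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Claesson proved that the Kontsevich--Zagier series, evaluated at the
  inverse of the species $E$ of sets, is the species $\I$ of interval
  orders. That series belongs to the trefoil. We extend the theorem to
  all torus knots. If $F_{s,t}$ is the series of the torus knot
  $T(s,t)$ of genus $g$, then $F_{s,t}(E^{-1})$ is a species of
  $g$-colored interval orders, and
  \[
    E^{g-1}\I\;\leq\;F_{s,t}(E^{-1})\;\leq\;\I(gX).
  \]
  This species is also the product of $E^g$ and a species. For $s=2$ we
  describe its structures explicitly, as composition matrices in which
  the descents of a word allow some columns to be empty. The general
  case rests on comparing Wilson distributions in the convex order. As
  an application we prove the positivity conjectures of Goswami, Jha,
  Kim and Osburn.
\end{abstract}

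\section{Introduction}

A finite poset is an \emph{interval order} if real intervals can be
assigned to its elements so that $x<y$ holds exactly when the interval
of $x$ ends before that of $y$ begins. The enumeration of these posets
is governed by the Kontsevich--Zagier series~\cite{Zagier}
\[
  F(q)=\sum_{k\geq0}(q)_k,\qquad (q)_k=(1-q)(1-q^2)\cdots(1-q^k).
\]
Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BCDK} showed that
$F(1-x)$ counts the unlabeled interval orders, and Claesson, Dukes and
Kubitzke~\cite{CDK} that $F(e^{-x})$ counts the labeled ones.
Claesson~\cite{Claesson}, continuing work with Hannah~\cite{CH}, lifted
both results to the identity of virtual species
\begin{equation}\label{eq:claesson}
  \I=F(E^{-1}).
\end{equation}
Here $\I$ is the species of interval orders and $E$ that of sets.

The series $F$ is the first in a family indexed by the torus knots
$T(s,t)$, where $s,t\geq2$ are coprime. Put $d=st-s-t$ and define the
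power series $F_{s,t}(q)$ in $1-q$ by
\begin{equation}\label{eq:def}
  F_{s,t}(e^{-h})=e^{d^2h/4st}\sum_{k\geq0}\frac{T_k}{k!}
  \Bigl(\frac{h}{4st}\Bigr)^{\!k},
  \qquad
  \sum_{k\geq0}T_k\frac{x^{2k+1}}{(2k+1)!}
  =\frac{\sin sx\,\sin tx}{\sin stx}.
\end{equation}
Hikami and Kirillov~\cite{HK} showed that this is the expansion at
$q=1$ of a partial theta function whose limits at roots of unity give
the Kashaev invariants of $T(s,t)$. Zagier~\cite{Zagier} proved that
$F_{2,3}=F$, and Hikami~\cite{Hikami} that
\begin{equation}\label{eq:hikami}
  F_{2,2m+1}(q)=\sum_{k_m\geq\cdots\geq k_1\geq0}(q)_{k_m}
  \prod_{i=1}^{m-1}q^{k_i(k_i+1)}\qbin{k_{i+1}}{k_i}.
\end{equation}
The coefficients of $F_{s,t}$ are integers
(Proposition~\ref{prop:integer}), so
\[
  \K_{s,t}=F_{s,t}(E^{-1})
\]
is a virtual species. We prove that it is always a species. Write
$\Phi\leq\Psi$ if $\Psi-\Phi$ is a species, and recall that $\I(gX)$ is
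the species of interval orders whose elements have colors in
$[g]=\{1,\dots,g\}$.

\begin{theorem}\label{thm:main}
  Let $s,t\geq2$ be coprime and let $g=(s-1)(t-1)/2$. Then
  \[
    E^{g-1}\I\;\leq\;\K_{s,t}\;\leq\;\I(gX).
  \]
  Moreover, $\K_{s,t}=E^g\cJ_{s,t}$ for a species $\cJ_{s,t}$.
\end{theorem}

Thus, $\K_{s,t}$ is isomorphic to a species of $g$-colored interval
orders. The lower bound is the species of those in which every
non-isolated element has color $1$. For the trefoil we have $g=1$, and
the two bounds meet in~\eqref{eq:claesson}. Since $\K_{s,t}$ has exactly
$g$ structures on a singleton, neither exponent of $E$ can be raised and
the number of colors cannot be lowered.

When $s=2$ we can say what the structures are. A \emph{descent matrix}
over $[m]$ consists of a word over $[m]$ and an upper triangular matrix
of disjoint sets with a row and a column for each letter. No row is
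empty, and a column may be empty only if its letter is followed by a
smaller one. Definition~\ref{def:dm} gives the details.

\begin{theorem}\label{thm:descent}
  For every $m\geq1$, the species of descent matrices over $[m]$ is
  $\K_{2,2m+1}$.
\end{theorem}

For $m=1$ these are the composition matrices, which encode interval
orders~\cite{CDK,DJK}, so this theorem also
contains~\eqref{eq:claesson}. For $s,t\geq3$ our proof determines
$\K_{s,t}$ through its molecular decomposition. It gives no structural
description, and the embeddings in Theorem~\ref{thm:main} are not
explicit.

The coefficients of $F_{s,t}(1-x)$ are known as generalized Fishburn
numbers. Hikami and Lovejoy~\cite{HL} raised the question of a
combinatorial interpretation for $T(2,2m+1)$, and Bijaoui et
al.~\cite{BBM} did so for $T(3,2^j)$. Goswami, Jha, Kim and
Osburn~\cite{GJKO} found the asymptotics for these two families and
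verified positivity for $m,j\leq500$. In their Section~4 they conjecture
that the coefficients are also positive after the substitutions
$q=1/(1+x)$ and $q=(1-x)/(1+x)$. The conjectures cover these two
families, Hikami's companions of~\eqref{eq:hikami}, and a further
family $\mathcal G_k$. We prove all of them. For $s=2$, a
subtraction-free formula, and with it the positivity of $\K_{2,t}$ and
$\cJ_{2,t}$, can also be extracted from the duality theorem of Hikami
and Lovejoy~\cite{HL}. We know of no such formula for general torus
knots.

Section~\ref{sec:species} gives a criterion for comparing virtual
species of the form $f(E^{-1})$. Section~\ref{sec:descent} proves
Theorem~\ref{thm:descent} by extending Claesson's sieve over columns.
In Section~\ref{sec:knot} we attach a random variable to each torus
knot, and in Section~\ref{sec:main} we use it, together
with~\eqref{eq:claesson}, to prove Theorem~\ref{thm:main}. The
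conjectures are settled in Section~\ref{sec:series}, and
Section~\ref{sec:glaisher} interprets the numbers $T_k$.

\section{Virtual species}\label{sec:species}

Our reference for species is Bergeron, Labelle and Leroux~\cite{BLL}. A
virtual species is uniquely an integer combination of molecular species,
and it is a species when all the coefficients are nonnegative. As usual,
$X$ is the species of singletons and $E_+=E-1$.

\subsection{Series in the species of sets}
For $f\in\QQ[[1-q]]$ define the numbers $r_n(f)$ by
\[
  f\Bigl(\frac1{1+y}\Bigr)=\sum_{n\geq0}r_n(f)\,y^n.
\]
They are all integers if and only if $f\in\ZZ[[1-q]]$. In that case we put
\begin{equation}\label{eq:subst}
  f(E^{-1})=\sum_{n\geq0}r_n(f)\,E_+^n.
\end{equation}
The map $f\mapsto f(E^{-1})$ is a ring homomorphism. It sends $q$ to
$E^{-1}$ and convergent sums to summable families.

\begin{lemma}\label{lem:positive}
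  Let $f\in\ZZ[[1-q]]$. The coefficient of $X^n$ in $f(E^{-1})$ is
  $r_n(f)$, and $f(E^{-1})$ is a species if and only if $r_n(f)\geq0$
  for all $n$.
\end{lemma}

\begin{proof}
  The molecules of $E_+^k$ are the products $E_{i_1}\cdots E_{i_k}$
  with $i_1,\dots,i_k\geq1$. Such a product is $X^n$ only when $k=n$
  and every $i_j$ is $1$. Both claims now follow from~\eqref{eq:subst}.
\end{proof}

If $\Phi=f(E^{-1})$ is a species and $c$ is a positive integer, then
$\Phi(cX)=f(E^{-c})$, because $E_+(cX)=E^c-1$.

\subsection{Random exponents}
All random variables below are real and have finite moments of every
order. We write $\av{\lambda}$ for the expectation of $\lambda$. We say
that $\lambda$ \emph{represents} $f\in\QQ[[1-q]]$ if
\[
  f(e^{-h})=\sum_{k\geq0}\av{\lambda^k}\frac{h^k}{k!}
\]
as formal series. Substituting $h=\log(1+y)$ shows that this is
equivalent to $r_n(f)=\av{\binom{\lambda}{n}}$ for all $n$. In that case
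$c\lambda+j$ represents $q^{-j}f(q^c)$.

Write $\lambda\preceq\mu$ if $\av{\phi(\lambda)}\leq\av{\phi(\mu)}$ for
every convex $\phi\colon\RR\to\RR$ of polynomial growth. This is the
\emph{convex order}. It is transitive, and it is preserved when the same
affine map is applied to both sides. By Jensen's inequality,
$\lambda\preceq\mu$ whenever $\lambda$ is a conditional expectation of
$\mu$. Furthermore,
\begin{equation}\label{eq:dilate}
  Y\preceq\kappa Y\qquad\text{if $\av{Y}=0$ and $\kappa\geq1$,}
\end{equation}
since $\phi(Y)\leq\kappa^{-1}\phi(\kappa Y)+(1-\kappa^{-1})\phi(0)$ and
$\phi(0)\leq\av{\phi(\kappa Y)}$.

The polynomial $\binom xn$ is in general neither nonnegative nor convex
on $[0,\infty)$. It is, however, close to
\[
  \phi_n(x)=\frac1{n!}\prod_{i=0}^{n-1}\max(x-i,0).
\]
This function is nonnegative, nondecreasing and convex on $\RR$, as each
of its factors is.

\begin{lemma}\label{lem:close}
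  Let $x\geq0$. Then $\binom xn=\phi_n(x)$ for $n\leq1$, and
  \[
    \Bigl|\binom xn-\phi_n(x)\Bigr|\leq\frac1{4n}\leq\frac18
    \qquad(n\geq2).
  \]
\end{lemma}

\begin{proof}
  The two functions agree for $x\geq n-1$. Otherwise $\phi_n(x)=0$ and
  $j\leq x\leq j+1$ for an integer $j$ with $0\leq j\leq n-2$. In
  $\prod_{i<n}|x-i|$, the factors with $i<j$ contribute at most
  $(j+1)!$, the next two at most $1/4$, and the others at most
  $(n-1-j)!$. Hence,
  $\bigl|\binom xn\bigr|\leq\frac14\binom{n}{j+1}^{-1}\leq\frac1{4n}$.
\end{proof}

An error this small cannot change an inequality between integers.

\begin{proposition}\label{prop:round}
  Let $f_1,f_2\in\ZZ[[1-q]]$ be represented by nonnegative random
  variables $\lambda_1,\lambda_2$. Then $f_1(E^{-1})$ and $f_2(E^{-1})$
  are species. If $\av{\phi_n(\lambda_1)}\leq\av{\phi_n(\lambda_2)}$ for
  all $n$, then $f_1(E^{-1})\leq f_2(E^{-1})$.
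\end{proposition}

\begin{proof}
  Lemma~\ref{lem:close} gives $r_n(f_i)\geq-1/8$ and, under the
  additional hypothesis, $r_n(f_2)-r_n(f_1)\geq-1/4$. These numbers are
  integers, so they are nonnegative. Apply Lemma~\ref{lem:positive}.
\end{proof}

\section{An algebraic proof of Theorem~\ref{thm:descent}}
\label{sec:descent}

Let $w=w_1\cdots w_n$ be a word over $[m]$. Number its letters by
$1,\dots,n$, taking first the $1$s from left to right, then the $2$s
from left to right, and so on. We call the number given to a letter its
\emph{rank}. Let $\Top(w)$ be the set of ranks of the letters $w_p$ with
$p<n$ and $w_p>w_{p+1}$. For instance, the letters of $23121$ have ranks
$3,5,1,4,2$, and $\Top(23121)=\{4,5\}$.

\begin{definition}\label{def:dm}
  A \emph{descent matrix} over $[m]$ on a finite set $U$ is a pair
  $(w,C)$. Here $w$ is a word over $[m]$ of some length $n\geq0$, and
  $C$ is an upper triangular $n\times n$ matrix of pairwise disjoint
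  sets with union $U$. We require that $C$ have no empty row, and that
  the index of every empty column lie in $\Top(w)$. Transport relabels
  the entries of $C$ and leaves $w$ alone. We denote this species by
  $\DM_m$.
\end{definition}

There are finitely many descent matrices on $U$, since $n\leq|U|$. If
$m=1$, then $\Top(w)$ is empty and $C$ is a composition matrix. Thus,
$\DM_1=\I$ by the bijection of Dukes, Jel\'{\i}nek and
Kubitzke~\cite{DJK}, whose naturality is proved in~\cite{Claesson}.

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
  For $S\subseteq[n]$, let $\nu_S(i)$ be the number of
  $j\in[n]\setminus S$ with $j\geq i$. If the columns in $S$ are
  required to be empty, then row $i$ is a nonempty set distributed over
  $\nu_S(i)$ positions, that is, an $(E^{\nu_S(i)}-1)$-structure. By
  inclusion-exclusion,
  \begin{equation}\label{eq:sieve}
    \DM_m=\sum_{n\geq0}\,\sum_{w\in[m]^n}\,
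    \sum_{S\subseteq[n]\setminus\Top(w)}
    (-1)^{|S|}\prod_{i=1}^n\bigl(E^{\nu_S(i)}-1\bigr).
  \end{equation}
  The terms with a given $n$ are finite in number and vanish on sets
  with fewer than $n$ elements, so we may rearrange the sum.

  Mark the letters of $w$ whose ranks lie in $S$. The pairs $(w,S)$ then
  become the marked words in which no marked letter is immediately
  followed by a smaller letter. Let $v=v_1\cdots v_k$ be the word of
  unmarked letters, and put $v_{k+1}=m$. For $p\leq k$, let gap $p$ be
  the maximal run of marked letters just before $v_p$, and let gap $k+1$
  be the run at the end. The condition on the marks says precisely that
  each gap $p$ is a weakly increasing word over $[v_p]$. Hence, $(w,S)$
  is specified by $v$ and by an arbitrary multiplicity $e\geq0$ for each
  pair $(p,c)$ with $p\in[k+1]$ and $c\in[v_p]$.

  For a marked letter $c$ in gap $p$, the number of unmarked letters of
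  higher rank is
  \[
    \nu(p,c)=n_c+\#\{j:p\leq j\leq k,\ v_j=c\},
    \qquad n_c=\#\{j\in[k]:v_j>c\}.
  \]
  Summing over the multiplicity of $(p,c)$ therefore gives the factor
  \[
    \sum_{e\geq0}(-1)^e\bigl(E^{\nu(p,c)}-1\bigr)^e=E^{-\nu(p,c)}.
  \]
  The unmarked letter $v_p$ gives the factor $E^{\nu(p,v_p)}-1$. As $p$
  runs through $[k]$, so does $\nu(p,v_p)$. Thus, the unmarked letters
  and the pairs $(p,v_p)$ with $p\leq k$ together contribute
  $\prod_{i=1}^k(1-E^{-i})$.

  For a fixed $c$, the remaining pairs $(p,c)$ are the $n_c$ pairs with
  $p\leq k$ and $v_p>c$, and the pair $(k+1,c)$. The sum of $\nu(p,c)$
  over them is
  \[
    n_c(n_c+1)+\#\{(p,j):p<j\leq k,\ v_p>v_j=c\}.
  \]
  Summed over $c$, the last term is the number $\inv(v)$ of inversions
  of $v$. Since $n_m=0$, we find that~\eqref{eq:sieve} is the value at
  $q=E^{-1}$ of
  \[
    \sum_{k\geq0}(q)_k\sum_{v\in[m]^k}q^{\inv(v)}
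    \prod_{c=1}^{m-1}q^{n_c(n_c+1)}.
  \]
  Put $k_m=k$ and $k_i=n_{m-i}$ for $1\leq i<m$. By MacMahon's
  formula~\cite[Proposition~1.7.1]{Stanley}, the sum of $q^{\inv(v)}$
  over the words with given $k_1,\dots,k_m$ is
  $\prod_{i<m}\qbin{k_{i+1}}{k_i}$. We have arrived
  at~\eqref{eq:hikami}.
\end{proof}

\begin{example}
  The coefficient of $E_+^3$ in $\DM_2$ counts the choices of a word
  and of three nonempty positions. Four words of length two carry a full
  triangle, and eight words of length three carry a diagonal. The only
  other possibility is
  \[
    w=212,\qquad
    C=\begin{bmatrix}*&\emptyset&\emptyset\\&\emptyset&*\\&&*\end{bmatrix},
  \]
  where $\Top(w)=\{2\}$. Thus,
  $\K_{2,5}=1+2E_++4E_+^2+13E_+^3+\cdots$.
\end{example}

\section{The series of a torus knot}\label{sec:knot}

It costs little to treat all the series that Hikami and Kirillov attach
to $T(s,t)$. Call $(s,t,a,b)$ \emph{admissible} if $s,t\geq2$ are
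coprime and $a,b$ are positive integers with $a/s+b/t<1$. Put
\[
  M=st,\qquad d=M-at-bs,\qquad
  \sum_{k\geq0}T_k\frac{x^{2k+1}}{(2k+1)!}
  =\frac{\sin atx\,\sin bsx}{\sin Mx},
\]
and define $F^{a,b}_{s,t}$ by the first formula in~\eqref{eq:def}. Then
$F^{1,1}_{s,t}=F_{s,t}$ and $F^{a,b}_{s,t}=F^{b,a}_{t,s}$.

Let $\chi(n)$ be $1$ for $n\equiv\pm d$, $-1$ for $n\equiv\pm(d+2bs)$,
and $0$ otherwise, with congruences modulo $2M$. Then
$\sum_{n\geq0}\chi(n)e^{-nx}=2\sinh atx\,\sinh bsx/\sinh Mx$, and
$F^{a,b}_{s,t}$ is the asymptotic expansion as $q\to1^-$ of
\[
  -\frac12\sum_{n\geq0}n\,\chi(n)\,q^{(n^2-d^2)/4M};
\]
see~\cite[Section~2]{HK}. The ``strange identities'' of
Hikami~\cite{Hikami} and Bijaoui et al.~\cite{BBM} therefore identify
the series $X_m^{(\ell)}$ and $\mathcal F_j$ studied in~\cite{GJKO}. As
power series in $1-q$,
\begin{equation}\label{eq:families}
  X_m^{(\ell)}=F^{1,\ell+1}_{2,2m+1}\quad(0\leq\ell<m),
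  \qquad
  \mathcal F_j=F_{3,2^j}\quad(j\geq1).
\end{equation}

\subsection{Integrality}
For the series in~\eqref{eq:families}, integrality is visible from their
$q$-hypergeometric forms. We give a direct proof that covers all cases.

\begin{proposition}\label{prop:integer}
  If $(s,t,a,b)$ is admissible, then $F^{a,b}_{s,t}\in\ZZ[[1-q]]$.
\end{proposition}

\begin{proof}
  Write $r_n=r_n(F^{a,b}_{s,t})$. Let
  $G(x)=\sinh atx\,\sinh bsx/\sinh Mx$, and let $D$ be differentiation
  in $x$. Then $T_k=D(-D^2)^kG\,|_{x=0}$, and so
  \[
    r_n=D\binom{(d^2-D^2)/4M}{n}G\,\Big|_{x=0}.
  \]
  Since $G$ is odd, the leading $D$ may be replaced by $D-d$. With
  $z=e^{2x}$ we have
  \[
    G=\tfrac12e^{dx}(z^{bs}-1)R(z^t),\qquad
    R(u)=\frac{1+u+\cdots+u^{a-1}}{1+u+\cdots+u^{s-1}}.
  \]
  Moving $D$ past $e^{dx}$ turns it into $d+2z\partial_z$. Hence, with
  $\vartheta=u\partial_u$,
  \[
    r_n=\bigl(P(bs+t\vartheta)-P(t\vartheta)\bigr)R\,\big|_{u=1},
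    \qquad P(j)=j\binom{-j(j+d)/M}{n}.
  \]

  Let $k$ be an integer. If $j=tk$, then $t$ divides $j$, and if
  $j=bs+tk$, then $t$ divides $j+d$. In both cases $j(j+d)/M$ lies in
  $\ZZ[1/s]$. This ring is closed under $x\mapsto\binom xn$, since the
  $p$-adic integers are for every prime $p$. Thus, the polynomial
  $P(bs+tk)-P(tk)$ in $k$ maps $\ZZ$ into $\ZZ[1/s]$. By Newton's
  interpolation formula, it is a $\ZZ[1/s]$-linear combination of the
  polynomials $\binom ki$.

  Now $\binom{\vartheta}{i}R\,|_{u=1}$ is the coefficient of $(u-1)^i$
  in $R$. It lies in $\ZZ[1/s]$, because the denominator of $R$ has the
  value $s$ at $u=1$. Hence, $r_n\in\ZZ[1/s]$. By symmetry
  $r_n\in\ZZ[1/t]$, and since $s$ and $t$ are coprime, $r_n\in\ZZ$.
\end{proof}

We may now put $\K^{a,b}_{s,t}=F^{a,b}_{s,t}(E^{-1})$.

\subsection{Wilson distributions}
A sign $\pm$ inside a gamma function will denote the product over both
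choices. Let $\alpha_1,\dots,\alpha_4$ have positive real parts, with
the non-real ones in conjugate pairs. The integral of de Branges and
Wilson~\cite[Section~3.6]{AAR} is
\begin{equation}\label{eq:wilson}
  \frac1{2\pi}\int_0^\infty
  \frac{\prod_{j=1}^4\Gamma(\alpha_j\pm ix)}{\Gamma(\pm2ix)}\,dx
  =\frac{\prod_{j<k}\Gamma(\alpha_j+\alpha_k)}
        {\Gamma(\alpha_1+\alpha_2+\alpha_3+\alpha_4)}.
\end{equation}
The integrand is positive and decays exponentially. After normalization
it is the density of a distribution
$W(\alpha_1,\alpha_2,\alpha_3,\alpha_4)$ on $(0,\infty)$. If $\xi$ has
this distribution, then raising $\alpha_1$ by one in~\eqref{eq:wilson}
gives
\begin{equation}\label{eq:mean}
  \av{\xi^2+\alpha_1^2}
  =\frac{(\alpha_1+\alpha_2)(\alpha_1+\alpha_3)(\alpha_1+\alpha_4)}
        {\alpha_1+\alpha_2+\alpha_3+\alpha_4}.
\end{equation}

Let $\Delta$ be the open triangle given by $A,B>0$ and $A+B<1$. For
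$(A,B)\in\Delta$, let $\xi_{A,B}$ have the Wilson distribution with the
four parameters $(1\pm A\pm B)/2$. The next lemma rests on a classical
integral, which we derive for completeness. Gessel and Zeng~\cite{GZ}
study generating functions for Wilson moments in general.

\begin{lemma}\label{lem:represent}
  Let $(A,B)\in\Delta$ and $\xi=\xi_{A,B}$. Then
  \begin{equation}\label{eq:moments}
    \frac{\sin Au\,\sin Bu}{AB\,u\sin u}
    =\sum_{k\geq0}\av{(2\xi)^{2k}}\frac{u^{2k}}{(2k+1)!}.
  \end{equation}
  If $(s,t,a,b)$ is admissible and $(A,B)=(a/s,b/t)$, then the positive
  random variable
  \[
    \lambda^{a,b}_{s,t}=M\xi^2+\frac{d^2}{4M}
  \]
  represents $F^{a,b}_{s,t}/(ab)$ and has mean $(s-a)(t-b)/2$.
\end{lemma}

\begin{proof}
  The reflection formula gives
  \[
    \Gamma(\alpha\pm ix)\Gamma(1-\alpha\pm ix)
    =\frac{2\pi^2}{\cosh2\pi x-\cos2\pi\alpha},
    \qquad
    \frac1{\Gamma(\pm2ix)}=\frac{2x\sinh2\pi x}{\pi}.
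  \]
  By partial fractions, the density of $\xi$ is proportional to
  $x\psi(x)$, where
  \[
    \psi(x)=\frac{\sinh2\pi x}{\cosh2\pi x+\cos\pi(A+B)}
           -\frac{\sinh2\pi x}{\cosh2\pi x+\cos\pi(A-B)}.
  \]
  The function $\psi$ is odd, has period $i$, and is
  $O(e^{-2\pi|\operatorname{Re}x|})$ at infinity. In the strip
  $0<\operatorname{Im}x<1$ it has simple poles with residue $1/2\pi$ at
  $i(1\pm(A+B))/2$, and with residue $-1/2\pi$ at $i(1\pm(A-B))/2$. If
  $A=B$, the last two poles coincide and their residues add.
  Integrating around the strip, we get
  \[
    (1-e^{2iu})\int_{-\infty}^\infty\psi(x)e^{2ux}\,dx
    =2ie^{iu}\bigl(\cos(A+B)u-\cos(A-B)u\bigr)
  \]
  for $0<u<\pi$. That is,
  \[
    \int_0^\infty\psi(x)\sinh2ux\,dx=\frac{\sin Au\,\sin Bu}{\sin u}.
  \]
  The coefficient of $u$ shows that the density of $\xi$ is
  $2x\psi(x)/(AB)$, and the higher coefficients give~\eqref{eq:moments}.

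  Setting $u=Mx$ in~\eqref{eq:moments} gives
  $T_k=ab\av{(2M\xi)^{2k}}$, so $\lambda^{a,b}_{s,t}$ represents
  $F^{a,b}_{s,t}/(ab)$. Finally, take $\alpha_1=(1-A-B)/2=d/2M$
  in~\eqref{eq:mean}. This shows that the mean is $M(1-A)(1-B)/2$.
\end{proof}

\section{A probabilistic proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $\lambda_{s,t}=\lambda^{1,1}_{s,t}$. This variable represents
$F_{s,t}$ and has mean $g$. Proposition~\ref{prop:round} already shows
that $\K_{s,t}$ is a species. To locate it among the colored interval
orders, we compare the variables of different knots.

\subsection{The two bounds}
The coupling in the next proof is of the kind that Bryc~\cite{Bryc},
following Bryc and Weso{\l}owski~\cite{BW}, used to construct Markov
processes with linear regressions.

\begin{proposition}\label{prop:convex}
  Let $(s,t,a,b)$ and $(s',t',a',b')$ be admissible, with associated
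  variables $\lambda$ and $\lambda'$. Then
  $\kappa\,(\lambda-\av{\lambda})\preceq\lambda'-\av{\lambda'}$, where
  \[
    \kappa=\min\Bigl(\frac{s'-a'}{s-a},\frac{s'+a'}{s+a}\Bigr)\,
           \min\Bigl(\frac{t'-b'}{t-b},\frac{t'+b'}{t+b}\Bigr).
  \]
\end{proposition}

\begin{proof}
  Put $Y_{A,B}=\xi_{A,B}^2-\langle\xi_{A,B}^2\rangle$. First let $(A,B)$
  and $(A',B)$ lie in $\Delta$, with $A<A'$. The numbers
  \[
    \alpha_{1},\alpha_2=\frac{1-A'\mp B}{2},\qquad
    \alpha_{3},\alpha_4=\frac{1+A\mp B}{2},\qquad
    \tau=\frac{A'-A}{2}
  \]
  are positive. Consider the positive function
  \[
    \frac{\Gamma(\alpha_1\pm ix)\Gamma(\alpha_2\pm ix)}{\Gamma(\pm2ix)}\;
    \Gamma(\tau\pm ix\pm iy)\;
    \frac{\Gamma(\alpha_3\pm iy)\Gamma(\alpha_4\pm iy)}{\Gamma(\pm2iy)}
  \]
  on $(0,\infty)^2$. Integrate it over $x$, using~\eqref{eq:wilson} with
  the parameters $\alpha_1,\alpha_2,\tau+iy,\tau-iy$. The result is a
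  constant multiple of the density of
  $W(\alpha_1+\tau,\alpha_2+\tau,\alpha_3,\alpha_4)$. Thus, the function
  can be normalized to be the density of a pair $(\xi,\eta)$, and $\eta$
  is distributed as $\xi_{A,B}$. In the same way, $\xi$ has the
  distribution $W(\alpha_1,\alpha_2,\alpha_3+\tau,\alpha_4+\tau)$ of
  $\xi_{A',B}$.

  Given $\eta$, the variable $\xi$ has the distribution
  $W(\alpha_1,\alpha_2,\tau+i\eta,\tau-i\eta)$. Given $\xi$, the
  variable $\eta$ has the distribution
  $W(\alpha_3,\alpha_4,\tau+i\xi,\tau-i\xi)$. By~\eqref{eq:mean},
  \begin{align*}
    \av{\xi^2+\alpha_1^2\mid\eta}
      &=\frac{1-A'}{1-A}\bigl(\eta^2+(\alpha_1+\tau)^2\bigr),\\
    \av{\eta^2+\alpha_3^2\mid\xi}
      &=\frac{1+A}{1+A'}\bigl(\xi^2+(\alpha_3+\tau)^2\bigr).
  \end{align*}
  Subtracting the means and applying Jensen's inequality gives
  \[
    \frac{1-A'}{1-A}\,Y_{A,B}\preceq Y_{A',B},
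    \qquad
    \frac{1+A}{1+A'}\,Y_{A',B}\preceq Y_{A,B}.
  \]
  Hence, whichever of $A$ and $A'$ is the larger,
  \[
    \rho(A,A')\,Y_{A,B}\preceq Y_{A',B},
    \qquad
    \rho(A,A')=\min\Bigl(\frac{1-A'}{1-A},\frac{1+A'}{1+A}\Bigr).
  \]
  By symmetry, the same holds in the second index.

  Now let $(A,B)=(a/s,b/t)$ and $(A',B')=(a'/s',b'/t')$. Since
  $A+B+A'+B'<2$, at least one of $(A',B)$ and $(A,B')$ lies in $\Delta$.
  Passing through that point gives
  $\rho(A,A')\rho(B,B')Y_{A,B}\preceq Y_{A',B'}$. Multiply by $s't'$ and
  use $\lambda-\av{\lambda}=st\,Y_{A,B}$.
\end{proof}

\begin{theorem}\label{thm:monotone}
  Let $T(s,t)$ and $T(s',t')$ be torus knots of genera $g$ and $g'$,
  with $2\leq s\leq s'$ and $2\leq t\leq t'$. For every integer
  $c\geq g'/g$,
  \[
    E^{g'-g}\,\K_{s,t}\;\leq\;\K_{s',t'}\;\leq\;\K_{s,t}(cX).
  \]
\end{theorem}

\begin{proof}
  Let $\lambda=\lambda_{s,t}$ and $\lambda'=\lambda_{s',t'}$.
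  Proposition~\ref{prop:convex} applies with $\kappa\geq1$, so
  $\lambda-g\preceq\lambda'-g'$ by~\eqref{eq:dilate}. With the two knots
  exchanged it applies with $\kappa=g/g'$, so
  $(g/g')(\lambda'-g')\preceq\lambda-g$. Therefore,
  \[
    \lambda+g'-g\;\preceq\;\lambda'\;\preceq\;\frac{g'}{g}\,\lambda
    \;\leq\;c\lambda.
  \]
  Since $\phi_n$ is convex and nondecreasing, its expectation weakly
  increases along this chain. The variables $\lambda+g'-g$, $\lambda'$
  and $c\lambda$ are nonnegative, and they represent
  $q^{g-g'}F_{s,t}(q)$, $F_{s',t'}(q)$ and $F_{s,t}(q^c)$.
  Proposition~\ref{prop:round} completes the proof.
\end{proof}

We may assume $s<t$ in Theorem~\ref{thm:main}. Its two bounds then
follow by comparing $T(2,3)$ with $T(s,t)$, since $\K_{2,3}=\I$. The
other series of the knot also contain the interval orders.

\begin{theorem}\label{thm:all}
  If $(s,t,a,b)$ is admissible, then $\I\leq\K^{a,b}_{s,t}$.
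\end{theorem}

\begin{proof}
  One of $a/s$ and $b/t$ is less than $1/2$, and by symmetry we may
  assume that $t\geq2b+1$. Then
  \[
    s-a\geq1,\qquad s+a\geq3,\qquad t-b\geq2,\qquad t+b\geq4.
  \]
  Thus, $\lambda=\lambda^{a,b}_{s,t}$ has mean at least $1$, and
  Proposition~\ref{prop:convex} compares $(2,3,1,1)$ with $(s,t,a,b)$
  with $\kappa\geq1$. Hence,
  $\lambda_{2,3}\preceq\lambda-\av{\lambda}+1\leq\lambda$. By
  Lemmas~\ref{lem:close} and~\ref{lem:represent},
  \[
    r_n(F^{a,b}_{s,t})\geq ab\bigl(r_n(F)-\tfrac14\bigr).
  \]
  The chains on $n$ elements form a molecule $X^n$ of $\I$, so
  $r_n(F)\geq1$ by Lemma~\ref{lem:positive}. The right-hand side is
  therefore at least $r_n(F)-\frac14$. By integrality,
  $r_n(F^{a,b}_{s,t})\geq r_n(F)$, and Lemma~\ref{lem:positive} applies.
\end{proof}

\subsection{The factor $E^g$}
It remains to show that $\cJ_{s,t}=E^{-g}\K_{s,t}$ is a species. Let
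$A=1/s$, $B=1/t$ and $\xi=\xi_{A,B}$. The series $q^gF_{s,t}(q)$ is
represented by
\[
  Y=\lambda_{s,t}-g=M\xi^2-L,\qquad L=M\av{\xi^2}.
\]
This variable takes negative values, down to $-L$. We shall show that
its positive tail outweighs them.

\begin{lemma}\label{lem:moments}
  We have $0<L<M/4$, $\av{Y^2}=(4ML+1)/12$ and $\av{Y^3}=M\av{Y^2}$.
  Moreover, for $n\geq0$,
  \[
    \av{\xi^{2n+2}}\geq\frac{(2n+2)(2n+3)}{4\pi^2}\av{\xi^{2n}}.
  \]
\end{lemma}

\begin{proof}
  Put $P_k=1-A^{2k}-B^{2k}$. The logarithm of~\eqref{eq:moments} begins
  $P_1u^2/6+P_2u^4/180+P_3u^6/2835$. The first three moments of $4\xi^2$
  are therefore
  \[
    P_1,\qquad \frac{5P_1^2+2P_2}{3},\qquad
    \frac{35P_1^3+42P_1P_2+16P_3}{9}.
  \]
  Hence, $L=MP_1/4$, and the second and third central moments of
  $4\xi^2$ are
  \begin{align*}
    \tfrac23(P_1^2+P_2)&=\tfrac43(1-A^2)(1-B^2),\\
    \tfrac89(P_1^3+3P_1P_2+2P_3)&=\tfrac{16}3(1-A^2)(1-B^2).
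  \end{align*}
  Since $M^2(1-A^2)(1-B^2)=4ML+1$, the first claims follow.

  Put $p_j=1-u^2/(j\pi)^2$. By Euler's product for the sine, the
  series~\eqref{eq:moments} equals
  \[
    \prod_{k\geq1}p_{kM}\Big/\prod_{s\nmid j,\ t\nmid j}p_j.
  \]
  The denominator contains the distinct factors $p_1$ and $p_{kM-1}$,
  $k\geq1$. Each quotient $p_{kM}/p_{kM-1}$ has nonnegative
  coefficients, and so has each $1/p_j$. Thus, the product
  of~\eqref{eq:moments} and $p_1$ has nonnegative coefficients. Its
  coefficient of $u^{2n+2}$ gives the last claim.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
  If $M=6$, then $\cJ_{s,t}$ is the species of interval orders without
  isolated elements. Otherwise $M\geq10$. We must show that the integers
  $\av{\binom Yn}$ are nonnegative. For $n=0,1,2$ they are $1$, $0$ and
  $\av{Y^2}/2$. For $n\geq3$ put
  \[
    u_n=\av{\phi_n(Y)},\qquad v_n=\binom{L+n-1}{n}.
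  \]
  On $[-L,0]$ we have $\phi_n(x)=0$ and $\bigl|\binom xn\bigr|\leq v_n$.
  Together with Lemma~\ref{lem:close}, this gives
  $\av{\binom Yn}\geq u_n-v_n-\frac18$. It therefore suffices to prove
  $u_n\geq v_n$, which we do by induction.

  We have $\phi_3(x)\geq\binom x3-\frac1{12}$ for all real $x$. By
  Lemma~\ref{lem:moments} and $M\geq10$,
  \[
    u_3\geq\frac{(M-3)(4ML+1)}{72}-\frac1{12}
       \geq\frac{LM(M-3)}{18}
       \geq\frac{L(M+4)(M+8)}{96}
       \geq v_3.
  \]

  Now let $n\geq3$. Both $\xi^2$ and
  \[
    \frac{\phi_n(Y)}{\xi^{2n}}
    =\frac1{n!}\prod_{i=0}^{n-1}\max\Bigl(M-\frac{L+i}{\xi^2},0\Bigr)
  \]
  are nondecreasing functions of $\xi$. Apply Chebyshev's correlation
  inequality to the distribution of $\xi$ weighted by $\xi^{2n}$. With
  Lemma~\ref{lem:moments} and $\pi^2<10$, we get
  \[
    \av{\xi^2\phi_n(Y)}\geq\frac{\av{\xi^{2n+2}}}{\av{\xi^{2n}}}\,u_n
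    \geq\frac9{20}(n+1)\,u_n.
  \]
  Here
  $\frac9{20}M(n+1)=\frac14M(n+1)+\frac15M(n+1)\geq2L+2n$. Since
  $(n+1)\phi_{n+1}(x)\geq(x-n)\phi_n(x)$, it follows that
  \[
    (n+1)\,u_{n+1}\geq M\av{\xi^2\phi_n(Y)}-(L+n)\,u_n\geq(L+n)\,u_n.
  \]
  As $(n+1)v_{n+1}=(L+n)v_n$, the induction is complete.
\end{proof}

\begin{example}
  The knot $T(3,4)$ has genus $3$. The coefficients of $E_+^n$ in the
  four species of Theorem~\ref{thm:main} are
  \[
    \begin{array}{c|ccccc}
      n & 0&1&2&3&4\\ \hline
      E^2\I     & 1&3&4&5&10\\
      \K_{3,4}  & 1&3&8&31&160\\
      \I(3X)    & 1&3&12&73&582\\
      \cJ_{3,4} & 1&0&5&15&100
    \end{array}
  \]
\end{example}

\section{Generating series}\label{sec:series}

Let $\K=\K^{a,b}_{s,t}$ and $f=F^{a,b}_{s,t}$. By~\eqref{eq:subst}, the
generating series, type generating series and cycle index series of the
species $\K$ are
\[
  \K(x)=f(e^{-x}),\qquad
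  \widetilde{\K}(x)=f(1-x),\qquad
  Z_{\K}=f\bigl(e^{-x_1-x_2/2-x_3/3-\cdots}\bigr).
\]
Thus, the generalized Fishburn numbers count unlabeled $\K$-structures.
Theorem~\ref{thm:descent} makes this explicit for the
series~\eqref{eq:hikami}.

\begin{corollary}
  The coefficient of $x^n$ in $F_{2,2m+1}(1-x)$ is the number of pairs
  $(w,N)$, where $w$ is a word over $[m]$ and $N$ is an upper triangular
  matrix of nonnegative integers such that the dimension of $N$ is the
  length of $w$, the entries sum to $n$, no row is zero, and every zero
  column has its index in $\Top(w)$.
\end{corollary}

In view of~\eqref{eq:families}, the next corollary contains the
conjectures of Goswami, Jha, Kim and Osburn for $\mathcal F_j$ and
$X_m^{(\ell)}$.

\begin{corollary}\label{cor:conjecture}
  Let $(s,t,a,b)$ be admissible and $f=F^{a,b}_{s,t}$. All coefficients
  of
  \[
    f\Bigl(\frac1{1+x}\Bigr),\qquad
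    f\Bigl(\frac{1-x}{1+x}\Bigr),\qquad
    f(1-x)
  \]
  are positive integers. Each is at least the corresponding coefficient
  for $f=F$.
\end{corollary}

\begin{proof}
  The three series are $\sum_n r_n(f)y^n$ with $y=x$, $y=2x/(1-x)$ and
  $y=x/(1-x)$. Theorem~\ref{thm:all} gives $r_n(f)\geq r_n(F)\geq1$.
\end{proof}

Their remaining conjecture concerns a series $\mathcal G_k$, $k\geq1$.
With $p=2k+1$, it equals $\sum_{n\geq0}\chi_k(n)q^{(n^2-k^2)/p}$, where
$\chi_k$ is odd, has period $2p$, and is $1$ at $k$ and $k+1$ and $0$ at
the other integers in $[0,p]$; see~\cite[Section~3.3]{GJKO}. We have
$\sum_{n\geq0}\chi_k(n)e^{-nx}=\cosh(x/2)/\cosh(px/2)$, so the expansion
at $q=1$ obtained in~\cite[Section~2]{GJKO} reads
\[
  \mathcal G_k(e^{-h})=e^{k^2h/p}\sum_{j\geq0}\frac{C_j}{j!}
  \Bigl(\frac hp\Bigr)^{\!j},
  \qquad
  \sum_{j\geq0}C_j\frac{x^{2j}}{(2j)!}=\frac{\cos(x/2)}{\cos(px/2)}.
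\]

\begin{proposition}
  For $f=\mathcal G_k$, the three series in
  Corollary~\ref{cor:conjecture} have positive coefficients.
\end{proposition}

\begin{proof}
  It suffices to show that $r_n=r_n(\mathcal G_k)>0$ for all $n$. The
  function
  \[
    \omega(x)=\frac{4\cos(\pi/2p)\cosh\pi x}{\cosh2\pi x+\cos(\pi/p)}
  \]
  is even and satisfies $\omega(x+i)=-\omega(x)$. Its poles in the strip
  $0<\operatorname{Im}x<1$ are at $i(1\pm1/p)/2$, each with residue
  $1/(\pi i)$. Integrating as in Lemma~\ref{lem:represent} gives
  \[
    \int_0^\infty\omega(x)\cosh2ux\,dx=\frac{\cos(u/p)}{\cos u}
    \qquad(|u|<\pi/2).
  \]
  Thus, $\omega$ is the density of a variable $\xi>0$ with
  $\av{(p\xi)^{2j}}=C_j$, and $\lambda=p\xi^2+k^2/p$ represents
  $\mathcal G_k$. We have $r_0=1$ and $r_1=k$, and strict convexity
  gives $r_2>\binom k2\geq0$.

  Let $n\geq3$. Since $\omega(x)\geq\sqrt3\,e^{-\pi x}$ for $x\geq0$,
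  the event $\xi\geq2n/3$ has probability at least
  $(\sqrt3/\pi)e^{-2\pi n/3}>9^{-n}/2$. On this event
  $\lambda\geq4n^2/3\geq n^2+n$, so $\phi_n(\lambda)\geq n^{2n}/n!$.
  Hence,
  \[
    \av{\phi_n(\lambda)}>\frac{(n/3)^{2n}}{2\,n!}\geq\frac1{12}.
  \]
  Indeed, the middle term is $1/12$ at $n=3$, and its consecutive ratios
  $(n+1)(1+1/n)^{2n}/9$ exceed $1$. By Lemma~\ref{lem:close},
  $r_n>\frac1{12}-\frac1{4n}\geq0$.
\end{proof}

\section{Generalized T-numbers}\label{sec:glaisher}

For the trefoil, the numbers $T_n$ in~\eqref{eq:def} are Glaisher's
T-numbers. Claesson~\cite{Claesson} showed that they count the
structures of the species $E^{-1}\I(24X)$. The analogous virtual species
is positive for every torus knot.

\begin{corollary}
  Let $s,t\geq2$ be coprime, and let $d$ and $T_n$ be as
  in~\eqref{eq:def}. Then
  \[
    \cT_{s,t}=E^{-d^2}\,\K_{s,t}(4stX)
  \]
  is a species with $T_n$ structures on $[n]$, and
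  $\cT_{s,t}\leq\I(4stgX)$.
\end{corollary}

\begin{proof}
  The series $q^{d^2}F_{s,t}(q^{4M})$ is represented by
  $4M\lambda_{s,t}-d^2=(2M\xi)^2\geq0$. Thus, $\cT_{s,t}$ is a species
  by Proposition~\ref{prop:round}, and its generating series is
  $\sum_nT_nx^n/n!$ by~\eqref{eq:def}. Finally,
  $\cT_{s,t}\leq E^{d^2}\cT_{s,t}=\K_{s,t}(4MX)\leq\I(4MgX)$ by
  Theorem~\ref{thm:main}.
\end{proof}

\end{document}
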